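\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Rg}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Heat Content and the P\'olya Functional]
{The Sharp Lower Bound for the Heat Content of a Convex Domain
and the P\'olya Functional}
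\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded convex domain with first
Dirichlet eigenvalue $\lambda_1$.  Its torsional rigidity $T$ is the time
integral of its heat content $Q(t)$.  We determine, for every $t>0$, the
infimum of $Q(t)/|\Omega|$ at prescribed $\lambda_1$.  It is never
attained, and collapsing cones approach it at all times simultaneously.
Integration in time returns the sharp lower bound for the P\'olya
functional $\lambda_1T/|\Omega|$, recently proved by Deng in the plane and
then by others in all dimensions.  Other weights give sharp bounds for all
positive moments of the Brownian exit time.  The proof rests on a covering
inequality: a Brownian path is more likely to fit into some translate of
$\Omega$ than into some translate of the slab with the same eigenvalue.
We also compute, up to dimensional constants and in purely geometric terms,
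the distance of the P\'olya functional of any convex domain from its
infimum and from its supremum.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\Omega$ is a bounded convex domain in $\R^n$, $n\geq2$, and
$\lambda_1=\lambda_1(\Omega)$ is its first Dirichlet eigenvalue.  Let $v$
solve
\[
 v_t=\Delta v\ \hbox{ in }\Omega\times(0,\infty),\qquad
 v=0\ \hbox{ on }\partial\Omega\times(0,\infty),\qquad v(\cdot,0)=1 .
\]
The heat content and its scale-invariant form are
\[
 Q(t)=\int_\Omega v(x,t)\dd x,\qquad
 H_\Omega(t)=\frac{Q(t/\lambda_1)}{|\Omega|}.
\]
The function $u=\int_0^\infty v\dd t\in H^1_0(\Omega)$ solves
$-\Delta u=1$, and $T=\int_\Omega u$ is the torsional rigidity.  Hence the
P\'olya functional is the area under the graph of $H_\Omega$:
\begin{equation}\label{eq:F-integral}
 F(\Omega)=\frac{\lambda_1T}{|\Omega|}=\int_0^\infty H_\Omega(t)\dd t .
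\end{equation}

Van den Berg, Buttazzo, and Pratelli \cite[Conjecture~4.2]{bbp}
conjectured that the optimal bounds for $F$ are
\begin{equation}\label{eq:known}
 F_n:=\frac{\pi^2}{2(n+1)(n+2)}<F(\Omega)<\frac{\pi^2}{12}.
\end{equation}
After results for special planar shapes \cite{bm,bfnt}, Deng \cite{deng}
proved \eqref{eq:known} for $n=2$.  Zhang and Zhou \cite{zz} proved it in
all dimensions; they credit the upper bound to a manuscript of Colbrook.
Amato, Della Pietra, Gavitone, and Sannipoli obtained the lower bound
independently, together with the refinement \cite[Theorem~1.2]{adgs}
\begin{equation}\label{eq:adgs}
 F(\Omega)-F_n\geq c_n\bigl(\gamma^2+\alpha_2^{2/3}\bigr).
\end{equation}
Here $\gamma=n-r_\Omega\Per(\Omega)/|\Omega|$, where $r_\Omega$ is the
inradius, and $\alpha_2$ is the minimal width divided by the least diameter
of a two-dimensional orthogonal projection.  These proofs work with the
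torsion function, so they see $H_\Omega$ only through its integral.

We show that the lower bound in \eqref{eq:known} is the integral of an
inequality that holds, and is sharp, at each time.  Put
\begin{equation}\label{eq:q-def}
 q(t)=\frac8{\pi^2}\sum_{k\ \mathrm{odd}}\frac{e^{-k^2t}}{k^2},\qquad
 q_n(t)=n(n-1)\int_0^1s(1-s)^{n-2}\,q(t/s^2)\dd s ,
\end{equation}
where $k$ runs over the positive odd integers.  The function $q$ is the
heat content per unit length of $(0,\pi)$.

\begin{theorem}\label{thm:main}
For every bounded convex domain $\Omega\subset\R^n$, $n\geq2$, and every
$t>0$,
\[
                         H_\Omega(t)>q_n(t).
\]
The bound is optimal for each $t$: the cones
\[
 C_a=\{(x',x_n):0<x_n<a(1-|x'|)\}
\]
satisfy $H_{C_a}(t)\to q_n(t)$ for all $t>0$ as $a\downarrow0$.
\end{theorem}

One may now integrate against any positive weight.  For $\nu>0$ let
\[
 T_\nu=\int_\Omega(-\Delta)^{-\nu}1
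      =\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}Q(t)\dd t .
\]
This is the torsional rigidity of the spectral power $(-\Delta)^\nu$, and
$\Gamma(\nu+1)T_\nu$ is the integrated $\nu$th moment of the Brownian exit
time; see \cite{dlm} for eigenvalue estimates involving these moments.

\begin{corollary}\label{cor:moments}
For every $\nu>0$ and every bounded convex domain in $\R^n$, $n\geq2$,
\[
 \frac{\lambda_1^\nu T_\nu}{|\Omega|}>
 \frac{n!\,\Gamma(2\nu+2)}{\Gamma(n+2\nu+1)}\cdot
 \frac8{\pi^2}\sum_{k\ \mathrm{odd}}k^{-2\nu-2},
\]
and the constant is optimal.
\end{corollary}

The case $\nu=1$ is the lower bound in \eqref{eq:known}.  For $n=\nu=2$
one gets $\lambda_1^2\int_\Omega u^2>\pi^4|\Omega|/360$.

Theorem~\ref{thm:main} is deduced from an inequality in which the
dimension does not appear.  Let $B$ be Brownian motion in $\R^n$ with
generator $\Delta$ and $B_0=0$.  Let $\Rg_t$ be the length of the interval
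visited by one coordinate of $B$ up to time $t$, and define
\[
 \Pi_\Omega(t)=\Prob\bigl(x+B[0,t]\subset\Omega\hbox{ for some }x\in\R^n\bigr),
 \qquad \kappa(t)=\Prob(\Rg_t<\pi).
\]
Thus $\kappa$ is the same covering probability for a slab of width $\pi$,
whose spectrum begins at $1$.

\begin{theorem}[Sharp covering inequality]\label{thm:cover}
For every bounded convex domain $\Omega\subset\R^n$, $n\geq2$, and every
$t>0$,
\[
                   \Pi_\Omega(t/\lambda_1)>\kappa(t).
\]
The bound is optimal for each $t$.
\end{theorem}

Our last result sharpens both halves of \eqref{eq:known}.  Let $w$ be the
minimal width of $\Omega$, let $e$ be any unit vector in whose direction it
is attained, and let $D$ be the projection of $\Omega$ onto $e^\perp$.
Volume and perimeter of $D$ are taken in $e^\perp$, with $\Per(D)=2$ if
$n=2$.  The three nonnegative numbers
\begin{equation}\label{eq:parameters}
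 \eps=\frac{w\Per(D)}{|D|},\qquad
 \delta=\frac{|\Omega\cap(\Omega+\frac w2e)|}{|\Omega|}-\frac1{2^n},\qquad
 \beta=1-\frac{|\Omega|}{w|D|}
\end{equation}
are scale invariant.  The first is small for flat domains, the second
vanishes for flat cones, and the third vanishes for flat cylinders.  We
write $X\asymp Y$ if $X/Y$ lies between two positive constants depending
only on $n$ (or $X=Y=0$), and $X\asymp_tY$ if the constants may also
depend on $t$.

\begin{theorem}[Exact order of the deficits]\label{thm:deficit}
For all bounded convex domains in $\R^n$, $n\geq2$, and all $t>0$,
\begin{align}
 H_\Omega(t)-q_n(t)&\asymp_t\delta+\eps^{2/3},\label{eq:def-H}\\
 F(\Omega)-\frac{\pi^2}{2(n+1)(n+2)}&\asymp\delta+\eps^{2/3},
                                               \label{eq:def-lower}\\
 \frac{\pi^2}{12}-F(\Omega)&\asymp\beta+\eps.   \label{eq:def-upper}
\end{align}
\end{theorem}

These estimates are two-sided, so they give the right order for every
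domain.  Estimate \eqref{eq:def-lower} contains \eqref{eq:adgs}; see
Remark~\ref{rem:adgs}.  The lower constants in \eqref{eq:def-H} and
\eqref{eq:def-lower} come from a compactness argument and are not explicit.

\subsection{Discussion of the method of proof}

The proofs of the lower bound in \cite{adgs,deng,zz} factor $F$ through
$\max u$ and use the concavity of $\sqrt u$.  Our proof of
Theorem~\ref{thm:main} uses neither step.  It shares with \cite{deng} the
idea of finding a homothetic copy of $\Omega$ inside an auxiliary convex
set, but here that set is random.  The heat content is the expected volume
of the set of $x$ for which $x+B[0,t]\subset\Omega$.  If the path fits into
a translate of $s\Omega$, this set contains a translate of $(1-s)\Omega$.
That reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:cover}.

To prove Theorem~\ref{thm:cover}, we start a particle at every point of
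$\Omega$, drive all particles by the same Brownian motion, and kill them at
the boundary.  The survivors form a set-valued process, in the spirit of
the dual processes of Diaconis and Fill \cite{df}.  We evaluate a
subsolution of the heat equation on the survivors and take the supremum.
The result is a submartingale, and it has an additional explicit drift
whenever the maximum point of the first eigenfunction is occupied.  In
dimension one this drift accounts exactly for $\kappa$.

For Theorem~\ref{thm:deficit} we compare $H_\Omega$ with the heat content
of the chords parallel to $e$, with an error $O(\eps)$.  For domains that
are not flat, the required gaps come from a rigidity property of the
subsolution and from a separate level-set estimate for $\pi^2/12-F$.

\subsection{Organization of the paper}

Section~\ref{sec:classical} collects known facts and constructs the
subsolution.  The inequalities of Theorems~\ref{thm:main} and
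\ref{thm:cover} are proved in Section~\ref{sec:cover}.
Section~\ref{sec:upper} contains the level-set estimate, and
Section~\ref{sec:deficit} the proof of Theorem~\ref{thm:deficit}.
Optimality and Corollary~\ref{cor:moments} are treated in
Section~\ref{sec:sharpness}.

\section{Classical inputs and notation}\label{sec:classical}

Let $\varphi>0$ be the first eigenfunction, extended by zero outside
$\Omega$.  After a dilation and a translation we assume from now on that
\begin{equation}\label{eq:normalization}
                 \lambda_1=1,\qquad \max\varphi=\varphi(0)=1 .
\end{equation}
The letters $c,C$ denote positive constants depending only on $n$, and
$\Ball_r$ is the open ball of radius $r$ about $0$.

The gradient estimate of Payne and Stakgold \cite{ps,sperb} states that
\begin{equation}\label{eq:gradient}
                 |\nabla\varphi|^2+\varphi^2\leq1\qquad\hbox{in }\Omega .
\end{equation}
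It passes from smooth to arbitrary convex domains by approximation, because
the approximating eigenfunctions are uniformly Lipschitz and converge in
$C^1_{\rm loc}(\Omega)$.  Integrating along rays gives
$\varphi(x)\geq\cos|x|$ for $|x|\leq\pi/2$.  In particular
$\Ball_{\pi/2}\subset\Omega$.

For a bounded open convex set $K\subset\R^d$, $d\geq1$, let $r_K$ be the
inradius and $K_\rho=\{x\in K:\dist(x,\partial K)>\rho\}$.  Perimeter is
monotone under inclusion of convex sets, and
\begin{equation}\label{eq:convex}
 |K|-|K_\rho|\leq\rho\Per(K),\qquad
 |K|\leq r_K\Per(K)\leq d|K|,\qquad
 \operatorname{width}(K)\leq(d+1)r_K ,
\end{equation}
where $\operatorname{width}$ is the minimal width; see \cite{schneider} and
\cite[(2.1)]{adgs}.  We write $K\ominus L=\{x:x+L\subset K\}$.  This set is
open and convex if $L$ is compact.  Since
$v(x,t)=\Prob(x+B[0,t]\subset\Omega)$, Fubini's theorem gives the familiar
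formula
\begin{equation}\label{eq:erosion}
                       Q(t)=\E\,|\Omega\ominus B[0,t]| .
\end{equation}

\subsection{The interval}

On $(0,\pi)$ the temperature is a function of $\sin\theta$:
\[
 W(\sin\theta,t)=\frac4\pi\sum_{k\ \mathrm{odd}}
                  \frac{e^{-k^2t}}k\sin k\theta .
\]
Differentiate in $\theta$ and use Jacobi's product for $\vartheta_2$
\cite[\S21.3]{ww}.  With $a_j=e^{-8jt}$ this yields
\[
 W_y(y,t)=\frac4\pi e^{-t}\prod_{j\geq1}
          (1-a_j)\bigl((1+a_j)^2-4a_jy^2\bigr).
\]
Hence $W$ is smooth on $[0,1]\times(0,\infty)$, and for $0<y\leq1$,
\begin{equation}\label{eq:W}
 W_y>0,\qquad W_{yy}<0,\qquad W_t=(1-y^2)W_{yy}-yW_y .
\end{equation}
Put $m(t)=W(1,t)$, $m(0)=1$, and $p(t)=-m'(t)=W_y(1,t)>0$.  Then $p$ is the
density of the exit time from the midpoint, and $\int_0^\infty m=\pi^2/8$.
The second identity below is a form of Imhof's formula for the inverse range
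process \cite{imhof}.

\begin{lemma}\label{lem:interval}
For $t>0$,
\begin{align}
 q_n(t)&=\int_0^1n(1-s)^{n-1}\kappa(t/s^2)\dd s
        =\E\,(1-\Rg_t/\pi)_+^n,\label{eq:qn-kappa}\\
 \kappa(t)&=m(t)+\int_0^tp(t-s)m(s)\dd s.\label{eq:kappa-m}
\end{align}
\end{lemma}

\begin{proof}
By scaling, $\Prob(\Rg_t<\pi s)=\kappa(t/s^2)$.  Formula \eqref{eq:erosion}
for the interval $(0,\pi s)$ reads
\begin{equation}\label{eq:q-kappa}
 s\,q(t/s^2)=\E\,(s-\Rg_t/\pi)_+=\int_0^s\kappa(t/r^2)\dd r .
\end{equation}
Substitution in \eqref{eq:q-def} gives \eqref{eq:qn-kappa}.

Write $\hat f(k)=\int_0^\infty e^{-k^2t}f(t)\dd t$.  Solving
$k^2f-f''=1$ on an interval with zero boundary values shows that the
transform of the left side of \eqref{eq:q-kappa} is
$k^{-2}\bigl(s-\frac2{\pi k}\tanh\frac{\pi ks}2\bigr)$, and that
\[
 \hat m(k)=k^{-2}\Bigl(1-\operatorname{sech}\frac{\pi k}2\Bigr),\qquad
 \hat p(k)=\operatorname{sech}\frac{\pi k}2 .
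\]
The transform of the right side of \eqref{eq:q-kappa} is
$\int_0^sr^2\hat\kappa(kr)\dd r$.  Differentiating at $s=1$, we find
$\hat\kappa=k^{-2}\tanh^2(\pi k/2)=\hat m(1+\hat p)$.  Thus
\eqref{eq:kappa-m} holds for almost every $t$.  It holds for all $t$
because one side is monotone and the other is continuous.
\end{proof}

\subsection{A subsolution and its rigidity}

We transplant $W$ to $\Omega$ by means of \eqref{eq:gradient}, as Payne
\cite{payne} did for elliptic problems with the torsion function.  Set
\[
 \psi(x,t)=W(\varphi(x),t)\quad(t>0),\qquad \psi(x,0)=1\qquad(x\in\Omega).
\]
Then $0\leq\psi(x,t)\leq\psi(0,t)=m(t)\leq1$.  By \eqref{eq:W} and
\eqref{eq:gradient},
\begin{equation}\label{eq:subsolution}
 \psi_t-\Delta\psi
 =W_{yy}(\varphi,t)\bigl(1-\varphi^2-|\nabla\varphi|^2\bigr)\leq0 .
\end{equation}
For $t>0$ the function $\psi$ vanishes continuously on $\partial\Omega$.
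If $P_r$ denotes the Dirichlet heat semigroup, the maximum principle gives
\begin{equation}\label{eq:semigroup}
                 \psi(\cdot,t+r)\leq P_r\psi(\cdot,t)\qquad(r>0).
\end{equation}
The right side is at most $P_r1$.  Letting $t\downarrow0$, we see that
\eqref{eq:semigroup} also holds for $t=0$; that is, $\psi\leq v$.  In
particular
\[
                         z(t):=v(0,t)-m(t)\geq0 .
\]

\begin{lemma}\label{lem:rigidity}
Let $\Omega_j$ be bounded convex domains satisfying
\eqref{eq:normalization}.  Suppose that $z_j(t_j)\to0$, where
$t_j\to t_*\in(0,\infty)$.  Then there are a subsequence and a unit vector
$\xi$ such that every compact subset of the slab $\{|\xi\cdot x|<\pi/2\}$
lies in $\Omega_j$ for large $j$.  In particular, $z(t)>0$ for every
bounded convex domain and every $t>0$.
\end{lemma}

\begin{proof}
The $\varphi_j$ are $1$-Lipschitz on $\R^n$, so a subsequence converges
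locally uniformly to a function $\phi$.  Each compact subset of
$\{\phi>0\}$ lies in $\Omega_j$ for large $j$.  On $\{\phi>0\}$ the
convergence is therefore locally smooth, and $-\Delta\phi=\phi$.  Let
$O\supset\Ball_{\pi/2}$ be the component of this set containing $0$.

Let $k$ be the Dirichlet heat kernel of $\Ball_1$.  Since
$v_j-\psi_j\geq0$, Duhamel's formula and \eqref{eq:subsolution} give, for
large $j$,
\[
 z_j(t_j)\geq\int_{t_*/4}^{t_*/2}\!\int_{\Ball_{1/2}}
 k(0,x,t_j-s)\,|W_{yy}(\varphi_j,s)|\,
 \bigl(1-\varphi_j^2-|\nabla\varphi_j|^2\bigr)\dd x\dd s .
\]
The first two factors are bounded away from zero.  Hence
$|\nabla\phi|^2+\phi^2=1$ in $\Ball_{1/2}$.  As $\phi$ is not constant
there, $0<\phi<1$ on some smaller ball.  On that ball
$\theta=\arccos\phi$ satisfies $|\nabla\theta|=1$ and $\Delta\theta=0$, so
$2|D^2\theta|^2=\Delta|\nabla\theta|^2=0$.  By analyticity and $\phi(0)=1$,
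we get $\phi(x)=\cos(\xi\cdot x)$ in $O$ for a unit vector $\xi$.  Since
$\phi=0$ on $\partial O$, the slab $\{|\xi\cdot x|<\pi/2\}$ does not meet
$\partial O$, and so it is contained in $O$.  This proves the first
assertion.  For the second, take a constant sequence and note that a slab
is unbounded when $n\geq2$.
\end{proof}

\section{The covering inequality and the lower bound}\label{sec:cover}

\begin{proposition}\label{prop:cover}
Under \eqref{eq:normalization}, for every $t>0$,
\begin{equation}\label{eq:cover}
          \Pi_\Omega(t)\geq m(t)+\int_0^tp(t-s)\,v(0,s)\dd s .
\end{equation}
\end{proposition}

\begin{proof}
For $x\in\Omega$ let $\tau_x$ be the exit time of $x+B$ from $\Omega$.  The
positions of the surviving particles at time $s$ form the open set
\[
 A_s=\{x+B_s:\tau_x>s\}=(\Omega\ominus B[0,s])+B_s\subset\Omega .
\]
Clearly $\Pi_\Omega(t)=\Prob(A_t\neq\emptyset)$.  Moreover, $0\in A_s$
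exactly when $B_r-B_s\in\Omega$ for all $r\in[0,s]$.  Since
$r\mapsto B_{s-r}-B_s$ is a Brownian motion on $[0,s]$,
\begin{equation}\label{eq:reversal}
                         \Prob(0\in A_s)=v(0,s).
\end{equation}

Fix $t$.  By \eqref{eq:semigroup} and the Markov property, each process
\[
 Z_s^x=\one_{\{\tau_x>s\}}\,\psi(x+B_s,t-s),\qquad0\leq s\leq t,
\]
is a submartingale in the filtration $(\mathcal F_s)$ of $B$.  With
$\sup\emptyset=0$, put
\[
 Y_s=\sup_{A_s}\psi(\cdot,t-s)=\sup_{x\in\Omega\cap\mathbb Q^n}Z_s^x .
\]
The two suprema agree because $A_s$ is open and $\psi(\cdot,t-s)$ is
continuous in $\Omega$.  As a countable supremum of submartingales with
values in $[0,1]$, the process $Y$ is a submartingale.  Thus $f(s)=\E Y_s$
is nondecreasing, with
\[
                     f(0)=m(t),\qquad f(t)=\Pi_\Omega(t).
\]
Observe also that $Y_s=m(t-s)$ whenever $0\in A_s$.

Let $s\in(0,t)$ be a point of differentiability of $f$.  For $a>0$ and
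$0<h<t-s$, consider the events
\[
 G_a=\{\overline\Ball_{2a}\subset A_s\}\in\mathcal F_s,\qquad
 N_h=\Bigl\{\max_{0\leq r\leq h}|B_{s+r}-B_s|\leq a\Bigr\}.
\]
For fixed $a$ we have $\Prob(N_h^c)=o(h)$.  On $G_a\cap N_h$ the point
$B_s-B_{s+h}$ belongs to $A_s$.  The particle that occupies it at time $s$
is at $B_{s+r}-B_{s+h}\in\overline\Ball_{2a}\subset\Omega$ at time $s+r$,
for $0\leq r\leq h$.  It therefore survives, and it is at $0$ at time
$s+h$.  Consequently $Y_s=m(t-s)$ on $G_a$, and $Y_{s+h}=m(t-s-h)$ on
$G_a\cap N_h$.  The submartingale property gives
$\E[(Y_{s+h}-Y_s)\one_{G_a^c}]\geq0$.  Hence
\[
 f(s+h)-f(s)\geq\Prob(G_a)\bigl(m(t-s-h)-m(t-s)\bigr)-\Prob(N_h^c),
\]
and so $f'(s)\geq\Prob(G_a)\,p(t-s)$.  As $a\downarrow0$, the events $G_a$
increase to $\{0\in A_s\}$.  By \eqref{eq:reversal},
\[
                        f'(s)\geq p(t-s)\,v(0,s).
\]
A nondecreasing function is differentiable almost everywhere and satisfies
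$f(t)-f(0)\geq\int_0^tf'$.  This proves \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems~\ref{thm:main} and
\ref{thm:cover}]
Subtract \eqref{eq:kappa-m} from \eqref{eq:cover} and use
Lemma~\ref{lem:rigidity}:
\begin{equation}\label{eq:cover-gap}
       \Pi_\Omega(t)-\kappa(t)\geq\int_0^tp(t-r)z(r)\dd r>0 .
\end{equation}
This is the inequality of Theorem~\ref{thm:cover}.

Write $K=B[0,t]$.  If $x+K\subset s\Omega$ with $0<s<1$, then by convexity
\[
             x+(1-s)\Omega+K\subset(1-s)\Omega+s\Omega=\Omega ,
\]
so $|\Omega\ominus K|\geq(1-s)^n|\Omega|$.  Letting $s$ decrease to the
infimum of its admissible values, we obtain
\[
 \frac{|\Omega\ominus K|}{|\Omega|}\geq
 \int_0^1n(1-s)^{n-1}\one_{\{(s\Omega)\ominus K\neq\emptyset\}}\dd s .
\]
By Brownian scaling, the event in the integrand has probability
$\Pi_\Omega(t/s^2)$.  Take expectations and use \eqref{eq:erosion},
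\eqref{eq:qn-kappa}, and \eqref{eq:cover-gap}.  The result is
\begin{equation}\label{eq:main-gap}
 H_\Omega(t)-q_n(t)\geq\int_0^1n(1-s)^{n-1}
        \int_0^{t/s^2}p(t/s^2-r)z(r)\dd r\dd s>0 ,
\end{equation}
as required.
\end{proof}

\section{A remainder in the upper bound}\label{sec:upper}

In this section we use the concavity of $\sqrt u$
\cite{kennington,makar}.  We modify a function inside one of its superlevel
sets by a function of the distance to the boundary of that set.  Trial
functions of the distance go back to P\'olya \cite{polya}, and Della Pietra
\cite{dp} makes a replacement of this kind in the first eigenfunction.  We
combine it with the coarea bound of Modica and Mortola \cite{mm}.

We first record that, under \eqref{eq:normalization},
\begin{equation}\label{eq:basic}
          1<b:=\frac w\pi\leq C,\qquad \eps\asymp\frac1{r_D},\qquad
          \eps\leq C .
\end{equation}
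Indeed, $\Omega$ lies in a box of height $w$ and contains a ball of radius
$w/(n+1)$, which gives the bounds on $b$.  The rest follows from
\eqref{eq:convex} and $r_D\geq\pi/2$.

\begin{proposition}\label{prop:upper}
Every bounded convex domain satisfies $F(\Omega)\leq\pi^2/12-c\,\eps$.
\end{proposition}

\begin{proof}
Define $U:[0,\infty)\to[0,\infty)$ by
\[
 U(\sin\theta)=\frac{\theta(\pi-\theta)}2\quad(0\leq\theta\leq\pi/2),
 \qquad U(y)=\frac{\pi^2}8+y-1\quad(y\geq1).
\]
Then $U'(\sin\theta)=(\pi/2-\theta)/\cos\theta$.  Thus $\omega=U'^2$ is
continuous, strictly decreasing on $[0,1]$, and equal to $1$ on
$[1,\infty)$.  Moreover $\pi^2/4-2U(y)\geq\omega(y)(1-y^2)$, with equality
for $y\leq1$.  Put
\[
 \zeta=U^{-1}(u)\in H_0^1(\Omega),\qquad
 \mathcal E=|\nabla\zeta|^2+1-\zeta^2,\qquad
 J(y)=\int_{\{\zeta\leq y\}}\mathcal E .
\]
We have $T=\int_\Omega(2u-|\nabla u|^2)$, and $\lambda_1=1$ gives
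$\int_\Omega\mathcal E\geq|\Omega|$.  Therefore
\begin{equation}\label{eq:layer}
 \frac{\pi^2}4|\Omega|-T\geq\int_\Omega\omega(\zeta)\,\mathcal E
 \geq|\Omega|+\int_0^1(-\omega'(y))J(y)\dd y .
\end{equation}

Fix $y=\sin\alpha$ with $0<\alpha<\pi/2$.  The set $K=\{\zeta>y\}$ is
convex, and it contains $0$ because $u(0)\geq\int_0^\infty m=\pi^2/8$.  Let
$N(y)=2\int_0^y\sqrt{1-r^2}\dd r$.  Outside $K$ we have
$\mathcal E\geq2\sqrt{1-\zeta^2}\,|\nabla\zeta|$.  The coarea formula and
monotonicity of perimeter give
\begin{equation}\label{eq:mm}
                          J(y)\geq N(y)\Per(K).
\end{equation}
Now replace $\zeta$ in $K$ by
$\sin\min\{\alpha+\dist(\cdot,\partial K),\pi/2\}$.  The new function
belongs to $H_0^1(\Omega)$, so its Rayleigh quotient is at least $1$.  This
means that
\begin{align}
 |\Omega|&\leq J(y)+\int_0^{\pi/2-\alpha}2\cos^2(\alpha+\rho)\Per(K_\rho)\dd\rho
                                                             \notag\\
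 &=J(y)+\Bigl(\frac\pi2-N(y)\Bigr)\Per(K)-L(y),       \label{eq:replace}
\end{align}
where
\[
 L(y)=\int_0^{\pi/2-\alpha}2\cos^2(\alpha+\rho)
                \bigl(\Per(K)-\Per(K_\rho)\bigr)\dd\rho\geq0 .
\]
By \eqref{eq:mm} and \eqref{eq:replace},
$J(y)\geq\frac2\pi N(y)\bigl(|\Omega|+L(y)\bigr)$.  Integration by parts
gives
\[
 1+\frac2\pi\int_0^1(-\omega')N\dd y=\frac2\pi\int_0^1\omega N'\dd y
 =\frac4\pi\int_0^{\pi/2}\Bigl(\frac\pi2-\theta\Bigr)^2\dd\theta
 =\frac{\pi^2}6 .
\]
Hence \eqref{eq:layer} yields
\begin{equation}\label{eq:upper-gap}
 \frac{\pi^2}{12}|\Omega|-T\geq\frac2\pi\int_0^1(-\omega')NL\dd y .
\end{equation}

Let $y\leq1/8$, so that $U(y)\leq\pi/16<u(0)/4$.  Concavity of $\sqrt u$
gives $K\supset\frac12\Omega\supset\frac14\Omega+\Ball_{\pi/8}$.  Thus
$K_\rho\supset\frac14\Omega$ for $\rho<\pi/8$.  Adding the segment
$[-\rho e,\rho e]$ to a convex set increases its perimeter by $2\rho$ times
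the perimeter of its projection onto $e^\perp$.  Since
$K\supset K_\rho+[-\rho e,\rho e]$, it follows that
\[
 \Per(K)-\Per(K_\rho)\geq2\rho\,4^{2-n}\Per(D)\qquad(0<\rho<\pi/8).
\]
Finally $\Per(D)=\eps|D|/w\geq\eps|\Omega|/w^2$.  By \eqref{eq:basic},
$L(y)\geq c\,\eps|\Omega|$ for $0<y\leq1/8$, and \eqref{eq:upper-gap}
completes the proof.
\end{proof}

\section{The exact order of the deficits}\label{sec:deficit}

We keep $\lambda_1=1$, but now choose coordinates $(x',x_n)$ with $e=e_n$
and $\Omega\subset D\times(0,w)$.  For $x'\in D$ let $I(x')\subset(0,w)$ be
the chord of $\Omega$ over $x'$.  Its length $h(x')$ is concave.  The set
$\Omega-\Omega$ contains $\Ball_w$, so $\overline\Omega$ contains a segment
$\{x^*\}\times[0,w]$.  By convexity,
\begin{equation}\label{eq:chords}
 I\bigl((1-\theta)x^*+\theta x'\bigr)\supset(1-\theta)[0,w]+\theta I(x')
 \qquad(x'\in D,\ 0<\theta\leq1).
\end{equation}
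In particular, $\{h>(1-\theta)w\}$ contains a translate of $\theta D$, and
$w|D|/n\leq|\Omega|\leq w|D|$.  Define
\[
 g(s)=\frac{|\Omega\cap(\Omega+\pi se)|}{|\Omega|}
     =\frac1{|\Omega|}\int_D(h-\pi s)_+\dd x',\qquad s\geq0 .
\]

\subsection{Reduction to chords}

\begin{lemma}\label{lem:chords}
For all $t>0$,
\begin{equation}\label{eq:chord-H}
 \bigl|H_\Omega(t)-\E\,g(\Rg_t/\pi)\bigr|\leq C\eps\sqrt t\,\kappa(t/b^2).
\end{equation}
Consequently
\begin{equation}\label{eq:chord-F}
 \Bigl|F(\Omega)-\frac1{12|\Omega|}\int_Dh^3\Bigr|\leq C\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $K=B[0,t]$, and let $K'$ and $K''$ be its projections onto $e^\perp$
and $\R e$.  We take $\Rg_t$ to be the length of $K''$ and put
$\rho=\max_{K'}|x|$.  Since $K\subset K''+K'$ and $K''\subset K-K'$,
\[
 \Omega\ominus K\supset(\Omega\ominus K'')\ominus K',\qquad
 \Omega\ominus K''\supset(\Omega\ominus K)\ominus(-K').
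\]
If $A\subset\Omega$ is open and convex, then \eqref{eq:convex}, applied to
each horizontal section, gives $|A\ominus(\pm K')|\geq|A|-\rho w\Per(D)$.
Both $\Omega\ominus K$ and $\Omega\ominus K''$ are such sets, and both are
empty if $\Rg_t\geq w$.  Hence
\[
 \bigl||\Omega\ominus K|-|\Omega\ominus K''|\bigr|
 \leq\rho\,w\Per(D)\,\one_{\{\Rg_t<w\}} .
\]
Here $|\Omega\ominus K''|=|\Omega|\,g(\Rg_t/\pi)$ and
$w\Per(D)=\eps|D|\leq C\eps|\Omega|$.  The variable $\rho$ is independent
of $\Rg_t$ and has mean $C\sqrt t$.  Taking expectations proves
\eqref{eq:chord-H}.

By independence of increments, $\kappa(t+s)\leq\kappa(t)\kappa(s)$, so
$\kappa$ decays exponentially.  Also
$\int_0^\infty\E(h-\Rg_t)_+\dd t=h^3/12$, the torsional rigidity of an
interval of length $h$.  Integrating \eqref{eq:chord-H} gives
\eqref{eq:chord-F}.
\end{proof}

\subsection{The eigenvalue and the width}

The exponent $2/3$ arises because the eigenfunction concentrates over the
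longest chords, as in \cite[Section~5]{adgs}.  The second bound in the next
lemma is \cite[(5.4)]{adgs}.

\begin{lemma}\label{lem:width}
For $0<\theta\leq1/8$ we have $b^2-1\leq C(\theta\beta+\eps^2/\theta^2)$.
In particular, $b-1\leq C\eps^{2/3}$.
\end{lemma}

\begin{proof}
The mean of $w-h$ over $D$ is $\beta w$.  Hence the convex set
$D'=\{x'\in D:w-h\leq2\beta w\}$ has measure at least $|D|/2$.  By
\eqref{eq:convex}, its inradius is at least $|D|/(2\Per(D))=w/(2\eps)$.
Over $D'$ the endpoints of the chords are within $2\beta w$ of $0$ and $w$.
By \eqref{eq:chords}, $\Omega$ contains a right circular cylinder of radius
$\theta w/(2\eps)$ and height $(1-4\theta\beta)w$.  Therefore
\[
 1=\lambda_1\leq b^{-2}(1-4\theta\beta)^{-2}+Cb^{-2}\eps^2/\theta^2 .
\]
This gives the first bound.  For the second, use $\beta\leq1$ and take
$\theta=c\,\eps^{2/3}$.
\end{proof}

By the Brunn--Minkowski inequality, $g^{1/n}$ is concave on $[0,b]$.  It
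equals $1$ at $0$ and $0$ at $b$, so $\delta=g(b/2)-2^{-n}\geq0$.  Put
\[
        G(s)=g(s)^{1/n}-(1-s),\qquad \eta=\max_{[0,b]}G .
\]
Then $G$ is concave on $[0,b]$, $G(0)=0$, and $G(b)=b-1>0$.  Hence
\begin{equation}\label{eq:G}
             \frac{\min\{s,b-s\}}b\,\eta\leq G(s)\leq\eta
             \qquad(0\leq s\leq b).
\end{equation}

\begin{lemma}\label{lem:eta}
We have $\eta\asymp\delta+\eps^{2/3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:G},
\[
 \eta\asymp G(b/2)=(2^{-n}+\delta)^{1/n}-\frac12+\frac{b-1}2
     \asymp\delta+(b-1).
\]
In view of Lemma~\ref{lem:width}, it remains to prove
$\eps\leq C\eta^{3/2}$.  Since $\eps\leq C$, we may assume $\eta<1/5$.

Consider the convex set $D^*=\{h>\pi(1-3\eta)\}$.  We have
\[
 \pi\eta|D^*|\leq|\Omega|\,g(1-4\eta)\leq w|D|(5\eta)^n .
\]
By \eqref{eq:chords}, $D^*$ contains a translate of $3\eta D$, so
$\Per(D^*)\geq(3\eta)^{n-2}\Per(D)$.  By \eqref{eq:convex}, the minimal
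width $\ell$ of $D^*$ satisfies
\[
                   \ell\leq C|D^*|/\Per(D^*)\leq C\eta/\eps .
\]
We may suppose that it is attained in the $x_1$ direction.

Let $\phi=\varphi/\|\varphi\|_2$ and $a=\int_{D^*\times\R}\phi^2$.  The
Poincar\'e inequality on each chord, together with $b\leq1+\eta$, gives
\[
 1-\|\partial_1\phi\|_2^2\geq\|\partial_n\phi\|_2^2
 \geq\frac a{b^2}+\frac{1-a}{(1-3\eta)^2}
 \geq(1-2\eta)a+(1+6\eta)(1-a).
\]
Thus $\|\partial_1\phi\|_2^2\leq(8a-6)\eta$.  It follows that $a\geq3/4$
and $\|\partial_1\phi\|_2^2\leq2\eta$.  Now apply the inequality
$\sup f^2\leq\|f\|_2\|f'\|_2$ on each line parallel to the $x_1$ axis, and
then the Cauchy--Schwarz inequality.  This yields
\[
 \frac34\leq a\leq\ell\,\|\phi\|_2\|\partial_1\phi\|_2
 \leq C\eta^{3/2}/\eps ,
\]
which is the required bound.
\end{proof}

\subsection{The two ends of the range}

\begin{proof}[Proof of \eqref{eq:def-H} and \eqref{eq:def-lower}]
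Let $\Theta(s)=g(s)-(1-s)_+^n$.  By \eqref{eq:G},
\begin{equation}\label{eq:Theta}
 c\,\eta\,\one_{[1/4,1/2]}\leq\Theta\leq n\eta\,\one_{[0,b)}
 \qquad\hbox{on }[0,\infty).
\end{equation}
By \eqref{eq:qn-kappa} and \eqref{eq:chord-H},
\begin{equation}\label{eq:deficit-Theta}
 \bigl|H_\Omega(t)-q_n(t)-\E\,\Theta(\Rg_t/\pi)\bigr|
 \leq C\eps\sqrt t\,\kappa(t/b^2).
\end{equation}
Since $\eps\leq C\eps^{2/3}\leq C\eta$, we obtain
$H_\Omega(t)-q_n(t)\leq C\eta(1+\sqrt t)\kappa(t/b^2)$.  This inequality,
its integral in $t$, and Lemma~\ref{lem:eta} give both upper estimates.
Here we use $\int_0^\infty q_n=F_n$, which follows from \eqref{eq:q-def}
and $\int_0^\infty q=\pi^2/12$.

For the lower estimates, fix $t$.  The event $\pi/4\leq\Rg_t\leq\pi/2$ has
positive probability, and $\eps\leq C\eps^{1/3}\eta$.  By \eqref{eq:Theta}
and \eqref{eq:deficit-Theta}, there are $c_0,\eps_0>0$, depending only on
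$n$ and $t$, such that $H_\Omega(t)-q_n(t)\geq c_0\eta$ whenever
$\eps\leq\eps_0$.

Since $\eta\leq C$, it remains to bound $H_\Omega(t)-q_n(t)$ away from zero
when $\eps\geq\eps_0$.  Suppose that it tends to zero along a sequence of
such domains $\Omega_j$, positioned as in \eqref{eq:normalization}.  Then
\eqref{eq:main-gap} forces $\min_{[t/2,t]}z_j\to0$.  By
Lemma~\ref{lem:rigidity}, along a subsequence $\Omega_j$ contains an
$(n-1)$-dimensional disc of radius $L_j\to\infty$ orthogonal to a fixed
unit vector $\xi$.  The width of this disc in the direction $e(\Omega_j)$
is at most $w(\Omega_j)\leq C$, so $|e(\Omega_j)\cdot\xi|\to1$.  Its
projection shows that $r_{D_j}\geq L_j|e(\Omega_j)\cdot\xi|\to\infty$.  By
\eqref{eq:basic}, $\eps(\Omega_j)\to0$, a contradiction.  This proves
\eqref{eq:def-H}.

The function $t\mapsto\inf_\Omega(H_\Omega(t)-q_n(t))/\eta(\Omega)$ is
therefore positive.  As an infimum of continuous functions it is
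measurable.  Its integral is thus positive, which gives the lower estimate
in \eqref{eq:def-lower}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:def-upper}]
Put $k=h/w$ and $S=\int_Dk(1-k^2)\big/\int_Dk$.  Then \eqref{eq:chord-F}
becomes
\begin{equation}\label{eq:upper-S}
 \Bigl|\frac{\pi^2}{12}-F(\Omega)
       -\frac{\pi^2}{12}\bigl(b^2S-(b^2-1)\bigr)\Bigr|\leq C\eps .
\end{equation}
We claim that $S\asymp\beta$.  Since $\int_D(1-k)=\beta|D|$ and
$\int_Dk\geq|D|/n$, we have $S\leq2n\beta$.  For the converse, let
$\mu(s)=(|\{k>s\}|/|D|)^{1/(n-1)}$.  This function is concave and
nonincreasing on $[0,1)$, with $\mu(0)=1$ and $\mu(s)\geq1-s$.  For
$0<s\leq1/4$, concavity gives $1-\mu(s)\leq\frac13(1-\mu(1-s))$.  Hence
\[
 \mu(s)^{n-1}-\mu(1-s)^{n-1}
 \geq\frac23\Bigl(\frac34\Bigr)^{n-2}\bigl(1-\mu(1-s)\bigr)
 \geq c\bigl(1-\mu(1-s)^{n-1}\bigr).
\]
The layer-cake formula now yields
\begin{align*}
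 S\geq\frac1{|D|}\int_Dk(1-k)
 &=\int_0^{1/2}(1-2s)\bigl(\mu(s)^{n-1}-\mu(1-s)^{n-1}\bigr)\dd s\\
 &\geq\frac c2\int_{3/4}^1(1-\mu^{n-1})\dd s
  \geq\frac c8\int_0^1(1-\mu^{n-1})\dd s=\frac c8\,\beta .
\end{align*}
This proves the claim.

Since $1<b\leq C$, \eqref{eq:upper-S} gives
$\pi^2/12-F\leq C(\beta+\eps)$.  In the other direction, apply
Lemma~\ref{lem:width} with a small $\theta$ depending only on $n$, and use
$\eps^2\leq C\eps$.  Then \eqref{eq:upper-S} gives
$\pi^2/12-F\geq c\beta-C\eps$.  Adding a sufficiently large multiple of the
inequality in Proposition~\ref{prop:upper}, we conclude that
$\pi^2/12-F\geq c(\beta+\eps)$.
\end{proof}

\begin{remark}\label{rem:adgs}
We verify that \eqref{eq:def-lower} implies \eqref{eq:adgs}.  Every
two-dimensional subspace contains a direction orthogonal to $e$, so
$\alpha_2\leq w/(2r_D)\leq C\eps$.  Next, $\Per(\Omega)\geq2|D|$ and
$r_\Omega\geq\pi/2$ give
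$g(s)\geq1-\pi s|D|/|\Omega|\geq1-(n-\gamma)s$.  By \eqref{eq:Theta},
$n\eta\geq\gamma s-n^2s^2/2$ for $0\leq s\leq1$.  The choice
$s=\gamma/n^2$ gives $\gamma^2\leq2n^3\eta$.
\end{remark}

\section{Sharpness}\label{sec:sharpness}

Let $0<a\leq1$.  The cone $C_a$ is a body of revolution, so it has the same
widths as its meridian triangle.  The longest side of that triangle is its
base.  Hence $w=a$, $e=e_n$, and $D$ is the unit ball of $\R^{n-1}$.  The
set $C_a\cap(C_a+\frac a2e_n)$ is a translate of $\frac12C_a$.  Therefore
\[
                   \delta(C_a)=0,\qquad\eps(C_a)=(n-1)a ,
\]
and \eqref{eq:def-H} gives
\begin{equation}\label{eq:cone-limit}
                   H_{C_a}(t)-q_n(t)\asymp_ta^{2/3}.
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.

A path that fits into a translate of $\Omega$ has range less than $w$ in
the direction $e$.  Thus $\Pi_\Omega(t)\leq\kappa(t/b^2)$ when
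$\lambda_1=1$.  By Lemma~\ref{lem:width}, $b\to1$ along every family with
$\eps\to0$, and $\kappa$ is continuous by \eqref{eq:kappa-m}.  Each such
family therefore approaches equality in Theorem~\ref{thm:cover}.

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Integrate the inequality of Theorem~\ref{thm:main} against
$t^{\nu-1}/\Gamma(\nu)$.  The left side becomes
$\lambda_1^\nu T_\nu/|\Omega|$.  By \eqref{eq:q-def}, the right side
becomes
\[
 n(n-1)\int_0^1s^{2\nu+1}(1-s)^{n-2}\dd s\cdot
 \frac8{\pi^2}\sum_{k\ \mathrm{odd}}k^{-2\nu-2},
\]
which is the stated constant.  The spectral theorem gives
$H_\Omega(t)\leq e^{-t}$.  Optimality therefore follows from
\eqref{eq:cone-limit} by dominated convergence.
\end{proof}

\end{document}
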